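\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Alb}{{\rm Alb}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Zt}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}_{5}}
\newcommand{\PSL}{PSL_{2}(\mathbb{F}_{11})}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{The complete list of genus $2$ curve configurations on Fano surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the configurations of genus $2$ curves on the Fano surface of an
arbitrary smooth cubic threefold. The number of these curves is
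$0,1,2,3,5,6,7,15$ or $55$, and it is $55$ only for the Klein cubic, as
Roulleau expected. Over $\mathbb{C}$ there are exactly eleven cases, each
forming an irreducible family. We also show that a Fano surface contains no
curve of geometric genus $3$. The classification uses no computer, and the list
is exhaustive in every characteristic other than $2$.
\end{abstract}
\maketitle

\section{Introduction.}

Let $k$ be an algebraically closed field of characteristic $p\neq2$, for
instance $\mathbb{C}$. Let $V=k^{5}$, let $F=\{f=0\}\subset\PP(V)$ be a smooth
cubic threefold and let $S$ be its Fano surface of lines. By a \emph{genus $2$
curve} on $S$ we mean an irreducible curve of geometric genus $2$.

An involution $g$ of $F$ has \emph{type II} if it is conjugate to
${\rm diag}(1,1,1,-1,-1)$. Its $(-1)$-eigenspace is a line $L_{g}$ of $F$, the
\emph{axis} of $g$. We call $g$ \emph{regular} if its axis is a line of the
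first kind, i.e. has trivial normal bundle in $F$.

Over $\mathbb{C}$, Roulleau \cite[Theorem 3]{R3} attached to each involution
$g$ of type II a curve $D_{g}\subset S$ of arithmetic genus $2$. From actions of
the groups $\Zt$, $\DD_{2}$, $\DD_{3}$, $\DD_{5}$, $\DD_{6}$, $\Af$ and $\PSL$
($\DD_{n}$ is dihedral of order $2n$), he obtained Fano surfaces carrying
$1,3,3,5,7,15$ and $55$ smooth genus $2$ curves, and he computed their
intersection numbers. He left open whether this list is complete, and he
suggested that $55$ is the maximal number, reached only by the Klein cubic
\cite[Remarks 10 E) and 20]{R3}:
\[
F_{Kl}=\{x_{1}^{2}x_{2}+x_{2}^{2}x_{3}+x_{3}^{2}x_{4}+x_{4}^{2}x_{5}+x_{5}^{2}x_{1}=0\}.
\]
We settle both questions. The first step is that all genus $2$ curves come from
involutions. The analogous fact for elliptic curves is due to Roulleau
\cite{R1}.

\begin{thm}\label{thm:curves}
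Let $S$ be any Fano surface.

a) The genus $2$ curves on $S$ are smooth, and $g\mapsto D_{g}$ is a bijection
from the set of regular involutions onto the set of these curves.

b) No irreducible curve on $S$ has geometric genus $3$.

c) For regular involutions $g,h$ and a prime $\ell\neq p$,
\[
D_{g}D_{h}=1-\tfrac{1}{2}\Tr\big(gh\,|\,H^{1}(S,\mathbb{Q}_{\ell})\big).
\]
If $g\neq h$, the order $o(gh)$ is $2,3,5$ or $6$, and $D_{g}D_{h}$ is
respectively $0,2,1$ or $0$.
\end{thm}

Let us call \emph{triangle} a set of three genus $2$ curves with mutual
intersection numbers $2$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $N$ be the number of genus $2$ curves on a Fano surface $S$ and let $G$ be
the group generated by the corresponding involutions.

A) The pair $(G,N)$ is one of the following:
\begin{center}
\begin{tabular}{|c|c|l|c|}
\hline
$G$ & $N$ & configuration & $d$\\
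\hline
$1$ & $0$ & empty & $10$\\
$\Zt$ & $1$ & one curve & $6$\\
$\DD_{2}$ & $2^{*}$ & two disjoint curves & $3$\\
$\DD_{2}$ & $3$ & three disjoint curves & $4$\\
$\DD_{3}$ & $3$ & a triangle & $3$\\
$\DD_{5}$ & $5$ & five curves, any two meeting once & $2$\\
$\DD_{6}$ & $6^{*}$ & two disjoint triangles & $1$\\
$\DD_{3}\times\DD_{3}$ & $6^{*}$ & two disjoint triangles & $1$\\
$\DD_{6}$ & $7$ & two triangles and a curve, all disjoint & $2$\\
$\Af$ & $15$ & given by Theorem \ref{thm:curves} c) & $1$\\
$\PSL$ & $55$ & given by Theorem \ref{thm:curves} c) & $0$\\
\hline
\end{tabular}
\end{center}
In the three starred cases $F$ has an Eckardt point. In the other cases all the
involutions of $G$ are regular.

B) One has $N\leq55$, with equality if and only if $p\neq11$ and
$F\simeq F_{Kl}$. For $p=11$ the maximum of $N$ is $15$.

C) Suppose that $p=0$ or $p\geq7$. Every case occurs, except the last one when
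$p=11$. The cubics in a given case form an irreducible subset of dimension $d$
of the moduli space.
\end{thm}

Thus the list of \cite{R3} is complete for cubics without Eckardt points, and
it lacks exactly three cases in general. We do not treat characteristic $2$,
and for $p=3,5$ we do not decide which of the cases with $N<55$ occur.

Much has been learned about automorphisms of complex cubic threefolds since
\cite{R3}. Gonz\'alez-Aguilera and Liendo \cite{GL} classified those of prime
order. With the help of computer algebra, Wei and Yu \cite{WY} found the maximal
groups, and Fu, Wang and Zheng \cite{FWZ} found all the automorphism groups with
their families. Casalaina-Martin, Marquand and Zhang \cite{CMZ} studied the conic
bundle and the intermediate Jacobian of a cubic with an involution of type II.
These works start from the automorphisms, whereas an upper bound for $N$
requires going from curves to automorphisms. We do not use these
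classifications: our bound comes from the Hodge index theorem on $S$ and a count
of dihedral subgroups.

At the end of the paper we show that the surface with $55$ $(-2)$-curves
conjectured in \cite[\S3.4]{R3} does not exist.

\section{Curves of small genus on a Fano surface.}

We use the following classical facts. The cubic $F$ contains no plane, and its
group of projective automorphisms is finite \cite{MM}. The surface $S$ is smooth
and irreducible, and $T_{S}$ is isomorphic to the tautological subbundle
$\mathcal{U}\subset V\otimes\cO_{S}$ (the Tangent Bundle Theorem: \cite[12.37]{CG}
over $\mathbb{C}$, \cite{AK} in general). The canonical class is the Pl\"ucker
class and $K_{S}^{2}=45$. We put $C=\frac{1}{3}K_{S}$, so that $C$ is ample and
$C^{2}=5$. The line corresponding to $d\in S$ is denoted by $L_{d}$.

Let $L\subset F$ be a line. Choose coordinates $x=(x_{1},x_{2},x_{3})$,
$y=(y_{1},y_{2})$ with $L=\{x=0\}$ and write
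\[
f={}^{t}yA(x)y+2\,{}^{t}q(x)y+c(x),\qquad
M=\begin{pmatrix}A&q\\ {}^{t}q&c\end{pmatrix}.
\]
Here $A$ is a symmetric matrix of linear forms, $q=(q_{1},q_{2})$ is a pair of
quadrics and $c$ is a cubic. Since $F$ is smooth along $L$, the coefficients of
$x_{1},x_{2},x_{3}$ in ${}^{t}yAy$ are binary quadrics with no common zero. They
span either all binary quadrics or a pencil generated by two squares. In
suitable coordinates we thus have
\[
{\rm (i)}\quad A=\begin{pmatrix}x_{1}&x_{2}\\x_{2}&x_{3}\end{pmatrix}
\qquad\mbox{or}\qquad
{\rm (ii)}\quad A=\begin{pmatrix}x_{1}&0\\0&x_{3}\end{pmatrix}.
\]
Case (i) is that of the lines of the first kind. A point $x\in\PP^{2}$ defines
the plane $\{(\lambda x,y)\}$ through $L$, and the residual conic in this plane
has matrix $M(x)$.

\begin{lem}\label{lem:disc}
{\rm (\cite[Propositions 1.2 and 1.5]{Be}, see also \cite[Lemma 2]{BS}.)} The
discriminant $\Gamma_{L}=\{\det M=0\}$ is a quintic curve with at most nodes.
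The rank of $M$ is $2$ at its smooth points and $1$ at its nodes. The curve
$\tilde{\Gamma}_{L}$ parametrizing the components of the singular conics is a
double cover of $\Gamma_{L}$, \'etale over the smooth points and ramified over
both branches of each node.
\end{lem}

An involution with axis $L$ makes $\Gamma_{L}$ split into a conic and a cubic
\cite{R3,CMZ}. We need the converse.

\begin{lem}\label{lem:conic}
Suppose that $\Gamma_{L}$ contains a conic $Q$, possibly reducible. Then $L$ is
the axis of a unique involution of type II. In coordinates where this
involution is $(x,y)\mapsto(x,-y)$, one has $q=0$ and $Q=\{\det A=0\}$, and the
residual cubic $\{c=0\}$ is smooth.
\end{lem}

\begin{proof}
The conic $Q$ meets the residual cubic in six nodes of $\Gamma_{L}$, three on
each line if $Q$ is reducible. The minor $\det A$ vanishes at these points and
is not identically zero, so $Q=\{\det A=0\}$ by B\'ezout. Hence $\det A$ divides
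$\det M$. We claim that $q=Am$ for a pair $m$ of linear forms in $x$.

In case (ii), $\det M=x_{1}x_{3}c-x_{3}q_{1}^{2}-x_{1}q_{2}^{2}$. Thus $x_{1}$
divides $q_{1}$ and $x_{3}$ divides $q_{2}$, as claimed.

In case (i), substituting $x=(s^{2},st,t^{2})$ in $\det M$ gives
$-(tq_{1}-sq_{2})^{2}$. So $q$ is in the kernel of the linear map
$q\mapsto tq_{1}-sq_{2}$. This map sends the $12$-dimensional space of pairs of
quadrics onto the $6$-dimensional space of binary quintics. Its kernel contains
the $6$-dimensional space of the pairs $Am$, hence equals it. The claim follows.

A linear involution with $(-1)$-eigenspace $\{x=0\}$ fixes $x$ and changes the
sign of $y+m(x)$, for some pair $m$ of linear forms. It preserves $F$ exactly
when $q=Am$. This gives existence, and also uniqueness since $\det A\neq0$.
Finally, when $q=0$, a singular point $x$ of $\{c=0\}$ would give a singular
point $(x,0)$ of $F$.
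\end{proof}

Let us describe the curve $D_{g}$ of \cite{R3} for a regular involution $g$. We
have
\begin{equation}\label{eq:normal}
f=x_{1}y_{1}^{2}+2x_{2}y_{1}y_{2}+x_{3}y_{2}^{2}+c(x),\qquad g(x,y)=(x,-y).
\end{equation}
By Lemma \ref{lem:disc} the sextic $c(s^{2},st,t^{2})$ has distinct roots. To a
point of the smooth genus $2$ curve $w^{2}=-c(s^{2},st,t^{2})$ we associate the
line
\[
\{(\lambda s^{2},\lambda st,\lambda t^{2},y_{1},y_{2})\ :\ sy_{1}+ty_{2}=\lambda w\}\subset F.
\]
This is an embedding into $S$, because the projection of the line from $L_{g}$
gives back $(s:t)$, and its equation then gives $w$. The image is $D_{g}$, and
$g$ acts on it as the hyperelliptic involution $w\mapsto-w$. Two lines exchanged
by this involution meet at the point $(0,0,0,t,-s)$, which runs through $L_{g}$.
Hence $D_{g}$ determines $L_{g}$, and therefore $g$ by Lemma \ref{lem:conic}.

The bundle $\mathcal{U}|_{D_{g}}$ is an extension of the line bundles spanned by
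$(s^{2},st,t^{2})$ and $(t,-s)$, whose degrees are $-4$ and $-2$. So
$K_{S}D_{g}=6$, and we recover the values of \cite{R3}:
\begin{equation}\label{eq:numbers}
CD_{g}=2,\qquad D_{g}^{2}=-4.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:curves} a) and b)]
Let $D\subset S$ be an irreducible curve with normalization $\tilde{D}$. The
composition
$V^{*}\otimes\cO_{\tilde{D}}\to\Omega_{S}|_{\tilde{D}}\to\omega_{\tilde{D}}$ is
non-zero, so the image $W$ of $V^{*}$ in $H^{0}(\omega_{\tilde{D}})$ is non-zero.
In particular $S$ contains no rational curve. The linear system $W$ defines a map
$\phi:\tilde{D}\to\PP(V)$ with $\phi(d)\in L_{d}\subset F$.

Suppose that $\tilde{D}$ has genus at most $3$. We first show that the lines
$L_{d}$, $d\in D$, all meet a fixed line $L\subset F$. If $\dim W=1$, they are
concurrent and we take one of them. If $\dim W=2$, we take
$L=\phi(\tilde{D})$. If $\dim W=3$, then $\phi$ is the canonical map of a genus
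$3$ curve. Its image lies in a plane section of $F$, so it is not a quartic.
Thus $\tilde{D}$ has a hyperelliptic involution $\iota$, and $L_{d}$ meets
$L_{\iota d}$ at $\phi(d)$. The third line of $F$ in the plane that they span
defines a rational map from $\tilde{D}/\iota\simeq\PP^{1}$ to $S$. This map is
constant, and we take its value for $L$.

It follows that $D$ is birational to a component of $\tilde{\Gamma}_{L}$. Let
$\Gamma'$ be the component of $\Gamma_{L}$ below it, of degree $e$ with $\delta$
nodes. It is not a smooth quintic, which has genus $6$. So the double cover of
its normalization is branched, at $e(5-e)+2\delta$ points. By the Hurwitz formula
the genus of $\tilde{D}$ is
\[
1,\quad2,\quad4-\delta,\quad7-\delta,\quad11-\delta\qquad\mbox{for }e=1,2,3,4,5.
\]
For $e=3$, Lemma \ref{lem:conic} gives $\delta=0$. For $e=4$ and $e=5$ we have
$\delta\leq3$ and $\delta\leq6$. Therefore the genus is never $3$, and it is $2$
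only if $\Gamma'$ is a smooth conic. In that case, by Lemma \ref{lem:conic}, $L$
is the axis of an involution $g$ and $\det A$ is irreducible. So $g$ is regular
and $D=D_{g}$.
\end{proof}

\begin{rem}
Lemma \ref{lem:conic} corrects \cite[Remark 10 C)]{R3}, according to which some
smooth genus $2$ curves would not come from involutions.
\end{rem}

\section{The group generated by the regular involutions, the bound $55$.}

Let $\cG=\{u\in SL(V):f\circ u=f\}$. This group contains no scalar other than
$1$, so it is a finite group of automorphisms of $F$. It contains the
involutions of type II. The set of regular involutions is stable under
conjugation by all linear automorphisms of $f$.

\subsection{Pairs of involutions and intersection numbers.}

Let $u\in\cG$ be diagonalizable, with eigenspaces $V_{\lambda}$ of dimensions
$m(\lambda)$. We use the standard restriction (compare \cite{GL,WY}):
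\begin{equation}\label{eq:eigen}
m(\lambda^{-2})\geq m(\lambda)\qquad\mbox{if }\lambda^{3}\neq1.
\end{equation}
Indeed $f$ vanishes on $V_{\lambda}$, and so do its derivatives in the
directions of $V_{\mu}$ for $\mu\neq\lambda^{-2}$. The remaining
$m(\lambda^{-2})$ derivatives can have no common zero in $\PP(V_{\lambda})$.

\begin{lem}\label{lem:sylow}
a) The involutions of $\cG$ have type II. A Sylow $2$-subgroup of $\cG$ is
trivial, $\Zt$ or $\DD_{2}$.

b) Let $g_{1},g_{2},g_{3}$ be the involutions of a subgroup $\DD_{2}$ of $\cG$. If
$g_{3}$ is not regular, then $g_{1}$ and $g_{2}$ are conjugate under a linear
automorphism of $f$.
\end{lem}

\begin{proof}
a) For an involution, $m(-1)$ is even and at most $m(1)$, so it equals $2$. For
an element of order $4$, the number $m(i)+m(-i)$ is even and positive, and
$m(1)\geq m(-1)\geq m(\pm i)$. The eigenvalues are then $1,1,-1,i,-i$, whose
product is not $1$. So there is no element of order $4$, and a $2$-subgroup is
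elementary abelian, hence diagonal. Its involutions correspond to pairs of
indices, any two of which share exactly one index. If the pairs $\{1,2\}$,
$\{1,3\}$, $\{2,3\}$ occur, there is no room for a fourth.

b) Let $g_{i}$ change the signs of the two coordinates among $x_{1},x_{2},x_{3}$
other than $x_{i}$. Then
\begin{equation}\label{eq:D2}
f=\kappa x_{1}x_{2}x_{3}+l_{1}x_{1}^{2}+l_{2}x_{2}^{2}+l_{3}x_{3}^{2}+c(x_{4},x_{5}),
\end{equation}
with $l_{i}$ linear in $x_{4},x_{5}$. The $l_{i}$ are non-zero since $F$ is smooth,
and $\kappa\neq0$ since $F$ contains no plane. So $g_{3}$ fails to be regular
exactly when $l_{1}$ and $l_{2}$ are proportional. After rescaling $x_{1}$ we then
have $l_{1}=l_{2}$, and we exchange $x_{1}$ and $x_{2}$.
\end{proof}

Let $H$ be the dual of $H^{1}(S,\mathbb{Q}_{\ell})$; we ignore Tate twists. For an
endomorphism $a$ of $H$, put $\chi(a)=\frac{1}{2}\Tr(a)$. The traces of the
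elements of $\cG$ on $H$ are integers, because $\cG$ acts on $\Alb(S)$.

\begin{prop}\label{prop:class}
The space $H$ has dimension $10$ and carries a $\cG$-invariant symplectic form.
Every involution $g$ of $\cG$ has $\chi(g)=1$. For regular involutions $g,h$, one
has $D_{g}D_{h}=1-\chi(gh)$.
\end{prop}

\begin{proof}
Suppose first that $k=\mathbb{C}$. By \cite{CG}, $\Alb(S)$ is the
$5$-dimensional intermediate Jacobian $(J,\Theta)$ of $F$, the restriction
$H^{2}(J,\mathbb{Q})\to H^{2}(S,\mathbb{Q})$ is bijective, the class of $S$ in $J$ is
$\Theta^{3}/3!$, and $\Theta|_{S}\equiv2C$. The Griffiths residue identifies
$H^{2,1}(F)$ with $V^{*}$ as a $\cG$-module. So
\begin{equation}\label{eq:trace}
\chi(u)={\rm Re}\,\Tr(u\,|\,V)\qquad(u\in\cG),
\end{equation}
and $\chi(g)=1$ for an involution.

Classes of degree $2$ on $S$ are alternating forms on $H$, and $\theta=2C$ is an
invariant symplectic form. For a self-adjoint endomorphism $a$ of $(H,\theta)$,
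let $[a]$ be the class $\theta(a\,\cdot,\cdot)$. On $J$ we have the Pfaffian
identity $[1+ta]^{5}/5!=\det(1+ta)^{1/2}$. Comparing the coefficients of $t^{2}$
and polarizing, we obtain on $S$:
\begin{equation}\label{eq:form}
[a][b]=\chi(a)\chi(b)-\chi(ab).
\end{equation}

Let $g$ be regular. It is self-adjoint, and $[g]$ is a rational class of type
$(1,1)$. By (\ref{eq:form}), $C[g]=2$ and $[g]^{2}=-4$. As $g$ is the
hyperelliptic involution of $D_{g}$, the map $1+g$ kills the image of
$H_{1}(D_{g})$. Hence $[1+g]D_{g}=0$, that is, $[g]D_{g}=-2CD_{g}=-4$. By
(\ref{eq:numbers}), the class $[g]-D_{g}$ is orthogonal to $C$ and has square
$0$. The Hodge index theorem gives
\begin{equation}\label{eq:class}
D_{g}=[g],
\end{equation}
and the formula for $D_{g}D_{h}$ follows from (\ref{eq:form}). The Lefschetz
principle extends all this to any field of characteristic $0$.

Let $p>0$. A lift of $f$ to the Witt ring of $k$ gives a smooth proper lift of
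$S$ and of $K_{S}$. By smooth and proper base change, $\dim H=10$, classes of
degree $2$ are alternating forms on $H$, the form $\theta=2C$ is symplectic, and
(\ref{eq:form}) holds. Given one involution $g$, write $f={}^{t}yAy+c(x)$ with $A$
as in (i) or (ii), and lift $c$. Then $g$ lifts, and in case (i) so does
$D_{g}$, by its equations. So $\chi(g)=1$ and (\ref{eq:class}) hold on $S$. These
identities do not refer to the chosen lift, and we conclude as before.
\end{proof}

The next lemma completes the proof of Theorem \ref{thm:curves}.

\begin{lem}\label{lem:pairs}
Let $g\neq h$ be regular involutions.

a) The pair $(o(gh),\chi(gh))$ is $(2,1)$, $(3,-1)$, $(5,0)$ or $(6,1)$.

b) If $o(gh)=5$, no involution of $\cG$ commutes with both $g$ and $h$.
\end{lem}

\begin{proof}
Put $u=gh$. A power $v\neq1$ of $u$ is the product of the distinct regular
involutions $g$ and $gv$. Hence $\chi(v)=1-D_{g}D_{gv}$ is an integer $\leq1$. The
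fixed spaces of $g$ and $h$ in $H$ have dimension $6$. So $H$ is the sum of a
trivial $\langle g,h\rangle$-module of dimension $2$ and a module $H'$ of
dimension $8$.

Suppose that $v$ has odd prime order $r$, and let $m$ be the multiplicity of the
cyclotomic polynomial $\Phi_{r}$ in its characteristic polynomial. Then
$2\chi(v)=10-mr$, so $m$ is even and $mr\geq8\geq m(r-1)$. This leaves
$(r,m)=(3,4)$ and $(5,2)$, with $\chi(v)=-1$ and $0$. In both cases $v$ fixes no
non-zero vector of $H'$.

Consequently, if $v$ has any odd order $n>1$, its eigenvalues on $H'$ are
primitive $n$-th roots of unity. So $\varphi(n)$ divides $8$ and
$n\in\{3,5,15\}$. For $n=15$ we would get $2\chi(v)=3$, which is odd. Since
$\cG$ has no element of order $4$, we obtain $o(u)\in\{2,3,5,6,10\}$.

Suppose that $o(u)=5$ and that an involution $z$ commutes with $g$ and $h$. The
$(-1)$-eigenspace of $z$ in $H$ is symplectic of dimension $4$. The element $u$
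acts on it non-trivially and with rational characteristic polynomial, which must
be $\Phi_{5}$. After extending scalars, the eigenlines for $\zeta_{5}$ and
$\zeta_{5}^{-1}$ span a symplectic plane. The involution $g$ exchanges these
lines, so it has determinant $-1$ on the plane. This is impossible, since $g$ is
symplectic. We have proved b), and excluded $o(u)=10$ as well, because
$\DD_{10}=\DD_{5}\times\Zt$.

If $o(u)=6$, write $u=zv$ with $z=u^{3}$ and $v=u^{4}$. The two eigenspaces of $z$
in $H'$ have dimension $4$, and $v$ has characteristic polynomial $\Phi_{3}^{2}$ on
each. So $u$ has trace $0$ on $H'$ and $\chi(u)=1$.
\end{proof}

\subsection{Classification of the configurations, the Klein cubic.}

Let $\cK$ be a conjugacy class of regular involutions in some subgroup of $\cG$.
Fix $g\in\cK$ and let $n_{j}$ be the number of $h\in\cK$ with $o(gh)=j$. Then
$|\cK|=1+n_{2}+n_{3}+n_{5}+n_{6}$, and the divisor $\Sigma=\sum_{h\in\cK}D_{h}$
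satisfies
\[
C\Sigma=2|\cK|,\qquad\Sigma^{2}=|\cK|(-4+2n_{3}+n_{5}).
\]
The Hodge index inequality $5\Sigma^{2}\leq(C\Sigma)^{2}$ therefore reads
\begin{equation}\label{eq:hodge}
6n_{3}+n_{5}\leq24+4(n_{2}+n_{6}).
\end{equation}

Recall that a normal $2$-complement of a finite group is a normal subgroup of
odd order whose index is a power of $2$.

\begin{lem}\label{lem:odd}
Let $K\subset\cG$ be a subgroup with a normal $2$-complement $O$, and let $\cK$ be
a conjugacy class of $K$ made of regular involutions. Then $\cK$ is the set of
involutions of a group $\Zt$, $\DD_{3}$ or $\DD_{5}$.
\end{lem}

\begin{proof}
The group $K/O$ is elementary abelian, so the product of two elements of $\cK$
lies in $O$. Thus two distinct elements of $\cK$ generate a group $\DD_{3}$ or
$\DD_{5}$. Call the set of involutions of such a group a \emph{block}. Blocks are
subsets of $\cK$, and two distinct elements lie in exactly one block. Each element
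lies in $r_{3}=n_{3}/2$ blocks of size $3$ and $r_{5}=n_{5}/4$ blocks of size $5$. By
(\ref{eq:hodge}),
\[
3r_{3}+r_{5}\leq6.
\]
Suppose that there are several blocks. Joining the elements of a block to an
element outside it, we see that $r_{3}+r_{5}$ is at least the size of any block. If
$r_{5}=0$ this gives $r_{3}\geq3$, which is impossible. So $r_{3}+r_{5}\geq5$, whence
$r_{3}=0$ and $r_{5}\in\{5,6\}$.

If $r_{5}=5$, any two blocks meet. Let $B$ be a block not containing $g$. The set
$B\cap gBg$ has $1$ or $5$ elements and is stable under conjugation by $g$. So one
of its elements commutes with $g$, contrary to $n_{2}=0$.

If $r_{5}=6$, then $|\cK|=25$. The group $O$ is transitive on $\cK$, since $g$ is
centralized by a Sylow $2$-subgroup of $K$. Hence every Sylow $5$-subgroup of $O$
is transitive too. Their number is odd, so one of them, $R$, is normalized by
$g$. The image $\bar{R}$ of $R$ in $GL(H)$ is abelian. Indeed a non-linear
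irreducible character of a $5$-group has degree at least $5$ and at least $4$
Galois conjugates, while $H$ has a rational character of degree $10$. The
elements $gh$, $h\in\cK$, are the elements $(gug)u^{-1}$, $u\in R$, so their images
form a subgroup of $\bar{R}$. By Lemma \ref{lem:pairs} these $25$ images are
distinct, and all but the identity have trace $0$. The invariants of this
subgroup in $H$ would have dimension $10/25$, which is absurd.
\end{proof}

Suppose now that $N>0$, and let $P$ be a Sylow $2$-subgroup of $G$. It is abelian
of order $2$ or $4$, so $N_{G}(P)/C_{G}(P)$ has order $1$ or $3$. In the first case
$G$ has a normal $2$-complement, by Burnside's transfer theorem. In the second
case $P\simeq\DD_{2}$ and all the involutions of $G$ are conjugate.

\begin{prop}\label{prop:small}
If $G$ has a normal $2$-complement, then $(G,N)$ is one of the cases of Theorem
\ref{thm:main} with $N\leq7$.
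\end{prop}

\begin{proof}
If the regular involutions form one class, we apply Lemma \ref{lem:odd}.
Otherwise, let $\cK_{1},\cK_{2}$ be two classes of regular involutions. They
generate normal subgroups $G_{1},G_{2}$, each isomorphic to $\Zt$, $\DD_{3}$ or
$\DD_{5}$. Both classes meet $P$, so the normal subgroup $G_{1}G_{2}$ contains $P$,
and hence all the involutions of $G$. Thus $G=G_{1}G_{2}$.

The group $G_{1}\cap G_{2}$ contains no involution. If it is trivial, then
$G=G_{1}\times G_{2}$. If not, it is the rotation subgroup of both $G_{1}$ and
$G_{2}$; the third involution of $P$ is then central and $G=G_{1}\times\Zt$. In both
cases each $G_{i}$ is centralized by an involution, so it is not $\DD_{5}$ by Lemma
\ref{lem:pairs} b). Hence $G$ is $\DD_{2}$, $\DD_{6}$ or $\DD_{3}\times\DD_{3}$. Each of
these groups has three classes of involutions, at least two of which are
regular.

For $\DD_{2}$ we get $N=2$ or $3$. For $\DD_{3}\times\DD_{3}$ the classes have sizes
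$3,3,9$. The last one is not regular by Lemma \ref{lem:odd}, so $N=6$. For
$\DD_{6}$ the sizes are $1,3,3$. If a non-central involution were not regular,
Lemma \ref{lem:sylow} b) would give an automorphism of $f$ conjugating the central
involution to a non-central one. This is impossible, because every automorphism
of $f$ normalizes $G$. So $N=6$ or $7$.
\end{proof}

\begin{prop}\label{prop:large}
If $P\simeq\DD_{2}$ and all the involutions of $G$ are conjugate, then either
$N=15$ and $G\simeq\Af$, or $N=55$.
\end{prop}

\begin{proof}
All the involutions of $G$ are regular; let $\cK$ be their class. Write
$P=\{1,g,z,gz\}$. By Burnside's theorem the centralizer $C_{G}(g)$ has a normal
$2$-complement. Its involutions form three classes, those of $g$, $z$ and $gz$, of
sizes $1,\mu,\mu$. Lemmas \ref{lem:odd} and \ref{lem:pairs} b) give $\mu=1$ or
$3$, and these involutions generate $\DD_{2}$ or $\DD_{6}$ accordingly. The same
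holds for the centralizer of any involution of $G$.

We have $n_{2}=2\mu$. If $o(gh)=6$, the involution $(gh)^{3}$ commutes with $g$ and
$h$. Each of the $2\mu$ involutions other than $g$ in $C_{G}(g)$ arises in this way
from exactly $\mu-1$ elements $h$. So $n_{6}=2\mu(\mu-1)$.

The involution $g$ lies in $n_{3}/2$ subgroups $\DD_{3}$ and in $n_{5}/4$ subgroups
$\DD_{5}$, and $z$ permutes them. It normalizes one of them if and only if $z$ or
$gz$ centralizes it, and these two cases exclude each other. By the description
of the centralizers, this happens for no $\DD_{5}$, and for $0$ or $2$ subgroups
$\DD_{3}$. So $n_{3}/2$ and $n_{5}/4$ are even. Moreover $G$ has $Nn_{3}/6$ subgroups
$\DD_{3}$ and $Nn_{5}/20$ subgroups $\DD_{5}$. Therefore
\begin{equation}\label{eq:div}
4\mid n_{3},\qquad8\mid n_{5},\qquad3\mid Nn_{3},\qquad5\mid Nn_{5}.
\end{equation}

\emph{Case $\mu=1$.} We have $N=3+n_{3}+n_{5}$, and $6n_{3}+n_{5}\leq32$ by
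(\ref{eq:hodge}). Each involution lies in a unique subgroup $\DD_{2}$, so $3$
divides $N$. Also $N>3$, since $G\neq P$. If $n_{3}=0$, then $n_{5}=24$ and $N=27$,
contrary to (\ref{eq:div}). Hence $n_{3}=4$, $n_{5}=8$ and $N=15$.

The group $G$ permutes its five Sylow $2$-subgroups. An involution normalizes only
the one containing it, so it acts as a double transposition. It follows that $G$
maps onto $\Af$, bijectively on the involutions. The kernel thus centralizes all
the involutions, so it is central, and it has odd order. The group $G$ is perfect,
because $g$, $z$ and $gz$ are conjugate. As the Schur multiplier of $\Af$ has order
$2$, the kernel is trivial.

\emph{Case $\mu=3$.} We have $N=19+n_{3}+n_{5}$, and $6n_{3}+n_{5}\leq96$ by
(\ref{eq:hodge}). Each of the six involutions other than $g$ in $C_{G}(g)$
centralizes a subgroup $\DD_{3}$ containing $g$. Suppose that two of them, $z'$ and
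$z''$, centralize the same subgroup $\Delta$. Then $G$ contains
$\Delta\times\langle z',z''\rangle$. The second factor lies in a group $\DD_{6}$ and
contains no $\DD_{2}$, by Lemma \ref{lem:sylow}. So it is $\DD_{3}$. But
$\DD_{3}\times\DD_{3}$ has a class of nine involutions, contrary to Lemma
\ref{lem:odd}. Hence the six subgroups are distinct and $n_{3}\geq12$.

If $n_{3}=16$, then $n_{5}=0$ and $N=35$, contrary to (\ref{eq:div}). So $n_{3}=12$
and $N=31+n_{5}$ with $n_{5}\in\{0,8,16,24\}$. By (\ref{eq:div}), $N=31$ or $55$. The
class $\cK$ injects into the image of $G$ in $GL(H)$, by Lemma \ref{lem:pairs}, so
$N$ divides the order of this image. An element of order $31$ cannot have a
rational characteristic polynomial of degree $10$. Thus $N=55$.
\end{proof}

When $N=55$, the involutions form one class of size $55$, so $G$ contains an
element of order $11$. Over $\mathbb{C}$, the next lemma is due to Roulleau
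\cite{R2}.

\begin{lem}\label{lem:eleven}
If $\cG$ contains an element $u$ of order $11$, then $p\neq11$ and
$F\simeq F_{Kl}$.
\end{lem}

\begin{proof}
Let $p\neq11$ and let $\lambda\neq1$ be an eigenvalue of $u$. By (\ref{eq:eigen}) we
may take $u={\rm diag}(\lambda,\lambda^{9},\lambda^{4},\lambda^{3},\lambda^{5})$. The
invariant cubic monomials are the $x_{i}^{2}x_{i+1}$, with indices modulo $5$. They
all occur in $f$ since $F$ is smooth, and a rescaling of the coordinates gives
$F_{Kl}$.

Let $p=11$. Then $u=\exp(\nu)$ with $\nu^{5}=0$. Let $\partial$ be the derivation of
the polynomial ring induced by $\nu$. A Jordan basis provides coordinates with
weights in $\{0,\dots,4\}$, starting from $0$ in each block, such that $\partial$
lowers weights by $1$. Let $f_{w}$ be the part of $f$ of highest weight $w$. The
polynomial $f\circ\exp(t\nu)-f$ has degree at most $w$ in $t$ and vanishes for
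$t\in\mathbb{F}_{11}$. It is non-zero because $\cG$ is finite, so $w\geq11$. Hence
there is a single Jordan block, with coordinates $z_{0},\dots,z_{4}$ such that
$\partial z_{i}=z_{i-1}$, and $f_{w}$ is a multiple of $z_{4}^{3}$ or of
$z_{4}^{2}z_{3}$. The part of weight $w-1$ of $f\circ u-f$ is then
$\partial f_{w}\neq0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:klein}
For $p\neq11$ the cubic $F_{Kl}$ is smooth, $\PSL$ acts faithfully on it, and the
$55$ involutions of this group are regular.
\end{lem}

\begin{proof}
At a singular point, $x_{i-1}^{2}=-2x_{i}x_{i+1}$ for all $i$. So no coordinate
vanishes, and the monomials $m_{i}=x_{i}^{2}x_{i+1}$ satisfy $m_{i-1}=-2m_{i}$. Then
$f=11m_{5}\neq0$, a contradiction.

Klein's action of $\PSL$ \cite{Kl} preserves $f$ and is given by matrices with
entries in $\mathbb{Z}[\zeta_{11},\frac{1}{11}]$. Its reduction is non-trivial on an
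element of order $11$. The group being simple, it embeds in $\cG$.

If an involution is not regular, then in suitable coordinates
\begin{equation}\label{eq:nonreg}
f=x_{1}y_{1}^{2}+x_{3}y_{2}^{2}+c(x),
\end{equation}
and the Hessian matrix has rank $2$ at $(0,0,0,1,0)$. Let us show that the Hessian
matrix of the Klein cubic has rank at least $3$ at every point. Up to a factor
$2$, its entries are $x_{i+1}$ in position $(i,i)$, $x_{i}$ in positions $(i,i+1)$
and $(i+1,i)$, and $0$ elsewhere. Its $3\times3$ minors include
\[
x_{i}x_{i+1}x_{i+2}\qquad\mbox{and}\qquad
x_{i}x_{i+1}x_{i+2}-x_{i}^{3}-x_{i-1}^{2}x_{i+2}.
\]
If these all vanish, then some coordinate is zero, and $x_{i-1}=0$ implies
$x_{i}=0$. So all the coordinates are zero.
\end{proof}

Part A) of Theorem \ref{thm:main} now follows from Propositions \ref{prop:small}
and \ref{prop:large} and Lemmas \ref{lem:eleven} and \ref{lem:klein}, the
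configurations being read from Theorem \ref{thm:curves} c). The starred cases are
those where $G$ has more than $N$ involutions. There $f$ has the form
(\ref{eq:nonreg}), and the section $\{x_{1}=0\}$ is a cone whose vertex is an
Eckardt point. Part B) follows as well, except for the existence of a surface with
$N=15$ when $p=11$, which is contained in part C).

\subsection{Existence and moduli of the configurations.}

Let us prove part C). We suppose that $p=0$ or $p\geq7$. The last case has been
treated, and the other groups have order prime to $p$. If $p>0$, an element $u$ of
such a group can be diagonalized and lifted, together with $f$, to the Witt ring.
So (\ref{eq:trace}) holds for the Brauer character of $V$.

\smallskip
\emph{The representations.} An involution has trace $1$ on $V$. A product of two
regular involutions is conjugate to its inverse, so by Lemma \ref{lem:pairs} it
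has trace $-1$ if its order is $3$, and $0$ if its order is $5$. This determines
the representation $V$ for the groups $\Zt$, $\DD_{2}$, $\DD_{3}$, $\DD_{5}$, $\Af$ of
the table. For $\DD_{3}$ it is $W\oplus W\oplus1$, with $W$ irreducible of dimension
$2$. The representation is also determined for any group
$\DD_{6}=\DD_{3}\times\Zt$ in which the involutions of $\DD_{3}$ are regular, since
the $(-1)$-eigenspace of the central involution must be a copy of $W$.

Automorphism groups being finite, the smooth cubics invariant under a given linear
group form, if there are any, an irreducible family with $\alpha-\beta$ moduli.
Here $\alpha$ is the dimension of the space of invariant cubic forms and $\beta$ is
that of the centralizer in $GL(V)$. On elements of order $1,2,3,5,6$ the character
of $V$ is $5,1,-1,0,1$, and that of ${\rm Sym}^{3}V^{*}$ is $35,3,2,0,0$. We obtain:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
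\hline
group & $1$ & $\Zt$ & $\DD_{2}$ & $\DD_{3}$ & $\DD_{5}$ & $\DD_{6}$ & $\Af$\\
\hline
$\alpha$ & $35$ & $19$ & $11$ & $8$ & $5$ & $5$ & $2$\\
$\beta$ & $25$ & $13$ & $7$ & $5$ & $3$ & $3$ & $1$\\
\hline
\end{tabular}
\end{center}

\smallskip
\emph{The group $\DD_{6}$ and the two cases with $N=6$.} Let $\omega$ be a primitive
cube root of unity. The group $\DD_{6}$ is generated by
${\rm diag}(-\omega,-\omega^{2},\omega,\omega^{2},1)$ and the permutation $(12)(34)$.
After rescaling, a smooth invariant cubic is given by
\[
f_{a,b}=x_{1}^{2}x_{3}+x_{2}^{2}x_{4}+x_{3}^{3}+x_{4}^{3}+x_{5}^{3}+x_{5}(ax_{1}x_{2}+bx_{3}x_{4}).
\]
Each isomorphism class occurs for finitely many $(a,b)$, since only finitely many
elements of the centralizer preserve this normal form. As $f_{0,0}$ is smooth, so
is the general member of any line through $(a,b)=(0,0)$.

The central involution is regular if and only if $a\neq0$. To test $(12)(34)$, put
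$x_{1},x_{2}=r\pm y_{1}$ and $x_{3},x_{4}=s\pm y_{2}$. The part of $f_{a,b}$ of degree
$2$ in $y$ is
\[
(2s-ax_{5})y_{1}^{2}+4ry_{1}y_{2}+(6s-bx_{5})y_{2}^{2}.
\]
So the class of $(12)(34)$ is regular if and only if $b\neq3a$. The substitution
$x_{1}\mapsto-x_{1}$ changes $a$ into $-a$ and exchanges the two non-central classes.
So the other class is regular if and only if $b\neq-3a$.

Exactly six involutions of $\DD_{6}$ are regular when $a=0\neq b$, and then
$(G,N)=(\DD_{6},6)$ by part A). Exactly four are regular when $b=\pm3a\neq0$. These
four generate $\DD_{6}$, and part A) forces $G=\DD_{3}\times\DD_{3}$. Conversely, if
$G=\DD_{3}\times\DD_{3}$, its subgroup $\DD_{3}\times\Zt$ has exactly four regular
involutions. The two cases with $N=6$ therefore occur, and they are parametrized
by open subsets of the lines $a=0$ and $b=3a$.

\smallskip
\emph{The case $N=2$.} These cubics have the form (\ref{eq:D2}) with $l_{1}=l_{2}$.
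Such forms are the invariants of a group of order $8$, with $\alpha=9$ and
$\beta=6$. The family contains the cubics $f_{0,b}$, so its general member is smooth
with $g_{1},g_{2}$ regular and $g_{3}$ not regular. By part A), this member has $N=2$
or $N=6$. The family has three moduli and the cases with $N=6$ have only one, so
$N=2$.

\smallskip
\emph{The remaining cases.} The group $\Af$ has a unique irreducible representation
of dimension $5$. It is induced from a character of order $3$ of $\mathbb{A}_{4}$, so
the pencil of invariant cubics contains the Fermat cubic, which is smooth. It is
also the representation of $\Af\subset PGL_{2}(k)$ on binary quartics, so the pencil
contains their cubic invariant
\[
z_{0}z_{2}z_{4}-z_{2}^{3}-z_{4}z_{1}^{2}+2z_{2}z_{1}z_{3}-z_{0}z_{3}^{2}.
\]
In suitable coordinates a given involution changes the signs of $z_{1}$ and
$z_{3}$, and the matrix $A$ of this form is as in (i). Smoothness and condition (i)
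are both open. So the general member of the pencil is smooth, with $15$ regular
involutions.

Now let $G_{0}$ be one of the seven groups in the last table. It is $\DD_{6}$ or a
subgroup of $\Af$. By the above, the general $G_{0}$-invariant cubic is smooth and
all the involutions of $G_{0}$ are regular on it. Thus $G\supset G_{0}$ for this
cubic. Every case of Theorem \ref{thm:main} whose group strictly contains $G_{0}$
lies in a family with fewer moduli. Hence $G=G_{0}$ for the general member, and
$d=\alpha-\beta$. This ends the proof of Theorem \ref{thm:main}.

\begin{rem}
On the Fermat cubic the involutions of $\Af$ are conjugate to $(12)(34)$ and are
not regular. The smoothness of the $15$ curves, stated in \cite[Lemma 19]{R3} for
all the surfaces of the $\Af$-pencil, thus holds for the general one but fails for
this member.
\end{rem}

\subsection{On the conjectural surface with $55$ $(-2)$-curves.}

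Consider the lattice with generators $E_{g}$, indexed by the involutions of $\PSL$,
where $E_{g}^{2}=-2$, $E_{g}E_{h}=1$ if $o(gh)=6$, and $E_{g}E_{h}=0$ for the other pairs
$g\neq h$. Roulleau \cite[\S3.4]{R3} computed that it has rank $21$, and conjectured
that it is spanned by $55$ lines on a $\PSL$-invariant surface in $\PP^{4}$.

\begin{prop}
A smooth complex projective surface $X$ with a non-trivial action of $\PSL$ does
not contain smooth rational curves $E_{g}$ with these intersection numbers.
\end{prop}

\begin{proof}
Let $Z=\sum E_{g}$. Since $n_{6}=12$, we have $ZE_{g}=10$ for all $g$. So $Z$ is nef and
$Z^{2}>0$, while $K_{X}Z=0$ by adjunction.

The surface $X$ is not rational, because the only non-abelian finite simple
subgroups of the plane Cremona group are $\Af$, $\mathbb{A}_{6}$ and
$PSL_{2}(\mathbb{F}_{7})$ \cite{DI}. It is not ruled over a curve of positive genus,
since $Z$ would then be supported on fibers and $Z^{2}\leq0$. Hence there is a
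birational morphism $\pi:X\to X_{0}$ with $K_{X_{0}}$ nef. Write
$K_{X}=\pi^{*}K_{X_{0}}+R$, where $R$ is effective and its support is the exceptional
locus. Both terms meet $Z$ non-negatively, so both are orthogonal to $Z$. By the
Hodge index theorem $K_{X_{0}}$ is numerically trivial, so $h^{1,1}(X_{0})\leq20$. Each
exceptional curve is orthogonal to $Z$, hence distinct and disjoint from all the
$E_{g}$. The images of the $E_{g}$ thus span a lattice of rank $21$ on $X_{0}$, a
contradiction.
\end{proof}

\end{document}
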